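# Long time asymptotics of the focusing Kundu–Eckhaus equation with initial data of infinite mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the focusing Kundu–Eckhaus equation with data consisting of an $H^{1,1}$ function and a slowly varying tail of size $|x|^{-\alpha}$. The mass can be infinite when $\alpha\le1/2$. For every $\alpha>1/3$ we prove soliton resolution in space-time cones that avoid the velocity zero. The solitons acquire an explicit drift, which is unbounded when the tail they cross has infinite mass. After the radiation and the tail are included, the error is $O(t^{-3/4}+t^{2-6\alpha+\varepsilon})$. The threshold $1/3$ is sharp: for every $\alpha<1/3$ there is a solution that is unbounded on the ray $x=t$.

**Keywords:** Kundu–Eckhaus equation; infinite mass; soliton resolution; Riemann–Hilbert problem; $\bar\partial$ steepest descent method.

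## 1. Introduction

This paper concerns the behavior as $t\to+\infty$ of the focusing Kundu–Eckhaus (KE) equation
$$iq_t+q_{xx}+2|q|^2q+4\beta^2|q|^4q-4i\beta(|q|^2)_xq=0,\qquad q(x,0)=q_0(x),\tag{1.1}$$
with $\beta\in\mathbb R$. Kundu's gauge transformation [3] writes the solution as $q=ue^{2i\beta\Phi}$, where
$$iu_t+u_{xx}+2|u|^2u=0,\qquad \Phi_x=|u|^2,\quad \Phi_t=-2\operatorname{Im}(\bar uu_x),\quad\Phi(0,0)=0.\tag{1.2}$$

Long time asymptotics for the KE equation were obtained in [4] for rapidly decaying data and in [5] on a nonzero background. Ma and Fan [1] treated generic data in
$$H^{1,1}=\{f\in L^2: xf,\ f'\in L^2\}.$$
Following the work of Borghese, Jenkins and McLaughlin [2] on the nonlinear Schrödinger (NLS) equation, they described $q$ in a cone by solitons and radiation, with error $O(t^{-3/4})$. Multiple eigenvalues for NLS were studied in [6]. Qiu and Wang [7] evaluated the gauge phase for solitonless Schwartz solutions of the coupled KE equation.

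For slower decay, Chen [8] treated all $L^2$ data for the defocusing NLS equation. In the focusing case, the rogue waves of infinite order are $L^2$ solutions without solitons that decay no faster than $t^{-1/3}$ [9, 10]. Global existence for classes of data outside $L^2$ goes back to Vargas and Vega [11]. We know of no earlier soliton resolution theorem for the focusing equation with decaying data of infinite mass.

Such data cause two difficulties. The classical scattering data do not exist, and eigenvalues may accumulate at $z=0$. Moreover, in a cone the tail has amplitude $t^{-\alpha}$, so modulational instability can amplify errors by $\exp(ct^{1-2\alpha})$. We control the tail by an a priori estimate that does not require it to be stable.

### 1.1. Main results and remarks

Let $\mathcal T^\alpha$ be the class of smooth functions $w$ with
$$|w^{(k)}(y)|\le C_k\langle y\rangle^{-(k+1)\alpha},\qquad k\ge0.$$
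For $\alpha\le1$ it contains $\langle y\rangle^{-\alpha}$ and $\langle y\rangle^{-\alpha}e^{i\langle y\rangle^{1-\alpha}}$. Put
$$m(y)=\int_0^y|q_0|^2,\qquad u_0=q_0e^{-2i\beta m},\qquad p(y)=\int_0^y\operatorname{Im}(\bar u_0u_0').$$
We suppose that
$$u_0=w+g,\qquad w\in\mathcal T^\alpha,\quad g\in H^{1,1},\quad \tfrac13<\alpha\le1.\tag{1.3}$$
This holds for every $q_0\in H^{1,1}$ and every $q_0\in\mathcal T^\alpha$. Then (1.2) has a unique global solution $u\in u_0+C(\mathbb R;H^1)$ by Proposition 2.1. By the solution of (1.1) we mean $q=ue^{2i\beta\Phi}$.

Introduce the modified phase
$$\varphi(y,z)=zy+\frac{m(y)}{2z}-\frac{p(y)}{4z^2}.$$
For $\operatorname{Im}z\ge0$, $z\ne0$, the system
$$\psi'=(-iz\sigma_3+Q_{u_0})\psi,\qquad Q_u=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},\tag{1.4}$$
has solutions with $\psi_-e^{i\varphi}\to e_1$ as $y\to-\infty$ and $\psi_+e^{-i\varphi}\to e_2$ as $y\to+\infty$. Set $a=\det(\psi_-,\psi_+)$. For real $z$ set $b=\psi_+^\dagger\psi_-$ and $r=b/a$. At a simple zero $z_k$ of $a$, define $c_k$ by $\psi_-=c_ka'(z_k)\psi_+$.

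Fix $0<v_1<v_2$ and let $\rho_0=v_1/64$.

**Assumption 1.1.** In the region $|z|\ge\rho_0$, the function $a$ has no real zeros and its zeros in $\mathbb C^+$ are simple.

Nothing is assumed in $|z|<\rho_0$. Let $\mathcal Z$ be the finite set of zeros with $\operatorname{Re}z_k\le-v_1/4$. For $v_1\le x/t\le v_2$ define
$$\xi=-\frac{x}{4t},\qquad \Theta(z)=2tz^2+\varphi(x,z),\qquad \kappa=-\frac1{2\pi}\log(1+|r|^2),$$
$$T(z)=\exp\Big(i\int_{-\infty}^\xi\frac{\kappa(s)\,ds}{s-z}\Big),\qquad T_0=\exp\Big(i\int_{-\infty}^\xi\frac{\kappa(s)-\kappa(\xi)1_{(\xi-1,\xi)}(s)}{s-\xi}\,ds\Big).$$
We call a matrix function *symmetric* if $M(z)=\sigma_2\overline{M(\bar z)}\sigma_2$, and write $E_{12},E_{21}$ for the off-diagonal matrix units. The expansion has three terms, each a Hermitian matrix.

*Solitons.* Let $N=I+N_1/z+\cdots$ be the unique symmetric rational matrix whose poles in $\mathbb C^+$ are simple, lie in $\mathcal Z$, and satisfy
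$$\operatorname*{Res}_{z_k}N=\lim_{z\to z_k}N(z)\,c_kT(z_k)^{-2}e^{2i\Theta(z_k)}E_{21}.\tag{1.5}$$
This is the reflectionless problem of [1, 2], which is always solvable. Put
$$\mathcal A_{\rm sol}=2iN_1+2\sigma_3\int_{-\infty}^\xi\kappa(s)\,ds.$$

*Radiation.* With $r_\xi=r(\xi)T_0^{-2}(8t)^{i\kappa(\xi)}e^{2i\Theta(\xi)}$, put
$$h=\sqrt{\frac\pi t}\,\frac{e^{i\pi/4-\pi\kappa(\xi)/2}}{r_\xi\,\Gamma(-i\kappa(\xi))},\qquad \mathcal A_{\rm rad}=N(\xi)\begin{pmatrix}0&h\\\bar h&0\end{pmatrix}N(\xi)^{-1}.$$
Here $|h|^2=|\kappa(\xi)|/2t$, and $h=0$ if $r(\xi)=0$.

*Tail.* For any solution of (1.2) write
$$\mathcal A[u]=\begin{pmatrix}D&u\\\bar u&-D\end{pmatrix},\qquad D=\Phi(x,t)-\Phi(x,0).$$
Fix $\chi_*\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$. Let $W$ be the NLS solution with datum $W_0(y)=\chi_*(y/x)u_0(y)$, and put
$$\mathcal A_{\rm tail}=N(0)T(0)^{\sigma_3}\,\mathcal A[W](x,t)\,T(0)^{-\sigma_3}N(0)^{-1}.$$

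**Theorem 1.1.** *Suppose that (1.3) and Assumption 1.1 hold, and let $\varepsilon>0$. Set $\mathcal A=\mathcal A_{\rm sol}+\mathcal A_{\rm rad}+\mathcal A_{\rm tail}$. As $t\to+\infty$, uniformly for $v_1\le x/t\le v_2$,*
$$q(x,t)=\mathcal A_{12}\,e^{2i\beta(m(x)+\mathcal A_{11})}+O\big(t^{-3/4}+t^{2-6\alpha+\varepsilon}\big),\tag{1.6}$$
$$\mathcal A_{\rm tail}=O\big(t^{-3/4}+t^{-\alpha+\varepsilon}+t^{1-3\alpha+\varepsilon}\big).\tag{1.7}$$
*In particular,*
$$q(x,t)=(\mathcal A_{\rm sol})_{12}\,e^{2i\beta(m(x)+(\mathcal A_{\rm sol})_{11})}+O\big(t^{-1/2}+t^{1-3\alpha+\varepsilon}\big).\tag{1.8}$$

**Corollary 1.2.** *Suppose also that exactly one zero $z_k$ has velocity $v=-4\operatorname{Re}z_k$ in $[v_1,v_2]$. Then there is a constant $x_*$ such that, uniformly in the cone,*
$$|q(x,t)|=2\operatorname{Im}z_k\ \operatorname{sech}\Big(2\operatorname{Im}z_k\Big(x-vt-\frac{m(x)}{2|z_k|^2}-x_*\Big)\Big)+o(1).$$

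Thus a tail $|q_0|\sim cx^{-\alpha}$ moves the soliton forward by a distance of order $t^{1-2\alpha}$ if $\alpha<1/2$, and of order $\log t$ if $\alpha=1/2$.

**Theorem 1.3.** *Let $1/6<\alpha<1/2$. Each of the following holds for some $q_0\in\mathcal T^\alpha$ with a global solution, some $c>0$, and some sequences $x_n,t_n\to\infty$:*

*(a) $x_n=t_n$ and $|q(x_n,t_n)|\ge c\,t_n^{1-3\alpha}/\log t_n$;*

*(b) $x_n/t_n\to0$ and $|q(x_n,t_n)|\ge c\,x_n^{1-2\alpha}/\log x_n$.*

*If $\alpha>1/3$, these data satisfy Assumption 1.1 for every cone, with $r=0$ and $\mathcal Z=\emptyset$.*

**Remark 1.1.** By (a), the exponent $1-3\alpha$ in (1.8) is optimal for $1/3<\alpha<1/2$. Since the classes $\mathcal T^\alpha$ are nested, (a) also rules out a resolution into finitely many solitons for every $\alpha<1/3$. By (b), the velocity zero must be excluded whenever $\alpha<1/2$. We leave the endpoint $\alpha=1/3$ open.

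**Remark 1.2.** For $w=0$ we may take $\alpha=1$. Then $\mathcal A_{\rm tail}$ is absorbed in the error, and (1.6) gives the expansion of [1] in cones of positive velocity, with the gauge phase evaluated. Our constants are computed for (1.1), and some differ from those printed in [1]. The error remains $O(t^{-3/4})$ for all $\alpha>11/24$, which includes data of infinite mass, and it is $o(t^{-1/2})$ for $\alpha>5/12$. Negative velocities and negative times follow from the symmetries $u(-x,t)$ and $\bar u(x,-t)$.

**Remark 1.3.** Suppose that $g\in H^{1,1}$ has only simple eigenvalues and no spectral singularities, as in [1]. By Proposition 2.4(c), Assumption 1.1 holds for the sum of $g$ and any given tail that is smoothly cut off to lie sufficiently far out.

### 1.2. Organization of the paper

Section 2 develops the scattering theory, and Section 3 proves the a priori estimate for $W$. Sections 4 and 5 carry out a $\bar\partial$ analysis in the manner of [12, 2]. Near $z=0$ we use an entire solution of the Lax pair, an idea due to Zhou [13] and to Bilman and Miller [14]. Theorem 1.1 is proved in Section 6 and Theorem 1.3 in Section 7. The appendices contain the $\bar\partial$ integrals and the parabolic cylinder model.

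## 2. Scattering theory for slowly decaying data

Fix $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $\mathcal W$ be the space with norm $\|w\|_{W^{1,6}}+\|w''\|_{H^1}$. It contains $\mathcal T^\alpha$ for $\alpha>1/6$.

**Proposition 2.1.** *(a) For $w\in\mathcal W$ and $g\in H^1$, the NLS equation has a unique maximal solution with $u(0)=w+g$ and $u-w\in C_tH^1$. On compact intervals of existence, $u-w$ depends continuously on $(w,g)\in\mathcal W\times H^1$, and so does $\Phi(x,t)$.*

*(b) If $w\in\mathcal T^\alpha$ with $\alpha>1/3$, the solution is global.*

**Proof.** The function $v=u-w$ solves
$$iv_t+v_{xx}=-w''-2|w+v|^2(w+v).$$
The right side is Lipschitz from bounded subsets of $\mathcal W\times H^1$ to $H^1$, so the claims on $v$ follow by contraction. For $\Phi$, integrate the equation for $\Phi_t$ against a test function in $x$ and use $\Phi_x=|u|^2$.

For (b) we split the datum, in the spirit of [11]. We may assume $\alpha<1/2$. Approximating $w$ by $\chi(\cdot/n)w$ shows that the energy $\int|u_x|^2-|u|^4$ is conserved. Put $w_R=(1-\chi(\cdot/R))w$, $v=u-w_R$ and $\mu=1+\|v\|_2^2$, so that $\mu(0)\lesssim R^{1-2\alpha}$. Energy conservation and the Gagliardo–Nirenberg inequality give $\|v_x\|_2\lesssim\mu^{3/2}$ and $\|v\|_3^3\lesssim\mu^2$. Hence
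$$|\mu'|\lesssim(\|w_R''\|_2+\|w_R\|_6^3)\|v\|_2+R^{-2\alpha}\|v\|_2^2+R^{-\alpha}\|v\|_3^3\lesssim R^{-\alpha}\mu^2.$$
Thus $\|v\|_{H^1}$ stays bounded for $|t|\le cR^{3\alpha-1}$, and $R$ is arbitrary. ∎

We next diagonalize the contribution of the tail to (1.4).

**Lemma 2.2.** *Let $n\ge4$, $\rho>0$ and $u_0=w+g$. Suppose that $|w^{(k)}|\le C_kd^{k+1}$ for $k\le n$, where $0\le d(y)\le c_0\rho$ and $c_0$ is small in terms of $n$ and the $C_k$. Put $\gamma=|g|+\rho^{-n}d^{n+1}$. For $|z|\ge\rho/4$, a substitution $\psi=S\phi$ with $\det S=1$ transforms (1.4) into*
$$\phi'=\big(-i(\lambda+\lambda_g)\sigma_3+G\big)\phi,\tag{2.1}$$
*where $G$ is off-diagonal and*
$$\lambda=z+\frac{|w|^2}{2z}-\frac{\operatorname{Im}(\bar ww')}{4z^2}+O\Big(\frac{d^4}{|z|^3}\Big),\qquad \lambda_g=O\Big(\frac{d|g|}{|z|}\Big),\qquad G=Q_g+O\Big(\frac{\gamma\rho}{|z|}\Big).$$
*We have $S=I+O(d/|z|)$, with diagonal entries $1+O(d^2/|z|^2)$. The functions $S,\lambda-z,\lambda_g,G$ are analytic in $z$, also at infinity. For real $z$, $S$ is unitary, $\lambda$ and $\lambda_g$ are real, and $G^\dagger=-G$.*

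**Proof.** Define
$$s_1=w,\qquad s_{j+1}=-s_j'+\bar w\sum_{k+l=j}s_ks_l,\qquad s=\sum_{j=1}^n\frac{s_j}{(2iz)^j}.$$
Then $|s_j|\lesssim d^j$, and the recursion gives
$$e:=s'+2izs-w-\bar ws^2=O(d^{n+1}|z|^{-n}).$$
With $s^*(z)=\overline{s(\bar z)}$, take
$$S=(1+ss^*)^{-1/2}\begin{pmatrix}1&s\\-s^*&1\end{pmatrix}.$$
The matrix $S^{-1}(-iz\sigma_3+Q_w)S-S^{-1}S'$ is traceless, and it is anti-Hermitian for real $z$. Its second column equals
$$\Big(iz-\bar ws+\frac{(ss^*)'}{2(1+ss^*)}\Big)e_2+O(e).$$
Call its $(2,2)$ entry $i\lambda$. Substituting $s=w/(2iz)+w'/(4z^2)+O(d^3/|z|^3)$ gives the formula for $\lambda$. Finally, $S^{-1}Q_gS=Q_g+O(d|g|/|z|)$. ∎

Assume now that $\|\gamma\|_1\lesssim1$, and put $L(y,z)=\int_0^y(\lambda+\lambda_g)$. The Laurent series of $\lambda-z$ has real coefficients, so $|\operatorname{Im}(\lambda-z)|\lesssim c_0^2|\operatorname{Im}z|$ for $|z|\ge\rho/2$. In this region we therefore have
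$$|e^{i(L(y)-L(y'))}|\lesssim e^{-\frac34(y-y')\operatorname{Im}z},\qquad y\ge y',\quad \operatorname{Im}z\ge0.\tag{2.2}$$
The Volterra equation
$$\mu_+(y)=e_2-\int_y^\infty\operatorname{diag}\big(e^{2i(L(y')-L(y))},1\big)G(y')\mu_+(y')\,dy'$$
gives a solution $\mu_+e^{iL}$ of (2.1). Since $G$ is off-diagonal,
$$\mu_+(y)=\big(O(\|\gamma\|_{L^1(y,\infty)}),\ 1+O(\|\gamma\|^2_{L^1(y,\infty)})\big)^T.\tag{2.3}$$
The same construction at $-\infty$ gives a solution $\mu_-e^{-iL}$ with $\mu_-\to e_1$.

For real $z$, let $\widetilde G=e^{iL\sigma_3}Ge^{-iL\sigma_3}$. Let $\Xi_\pm$ be the unitary solutions of $\Xi'=\widetilde G\Xi$ with $\Xi_\pm(\pm\infty)=I$. Then $|\mu_{+,1}|=|(\Xi_+)_{12}|$ and $|\mu_{-,2}|=|(\Xi_-)_{21}|$. The next estimate is of the type used by Christ and Kiselev [15].

**Lemma 2.3.** *Let $A(y,z)$ be analytic in $|z|\ge\rho/2$, with $|A|\le A_0(y)$ there. Then, with norms taken over real $|z|>\rho$,*
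$$\Big\|\int A\,e^{\pm2iL}dy\Big\|_{L^2_z}\lesssim\|A_0\|_2,\qquad \|\Xi_+(y)-I\|_{L^2_z}\lesssim\|\gamma\|_{L^2(y,\infty)}.\tag{2.4}$$
*The corresponding bound holds for $\Xi_-$.*

**Proof.** Absorb the bounded analytic factor $\exp(\pm2i\int_0^y\lambda_g)$ into $A$. A Laurent expansion in powers of $\rho/(2z)$ reduces the first bound to the case where $A$ is independent of $z$, and we may take $A\in C_c^\infty$.

Multiply the squared modulus of the integral by a smooth cutoff that vanishes for $|z|\le\rho/2$ and equals $1$ for $|z|\ge\rho$, and integrate in $z$. The resulting kernel has phase $\pm2(y-y')(z+\ell(z))$, where $\ell$ is the mean of $\lambda-z$ between $y'$ and $y$. We have $|\ell^{(k)}|\lesssim c_0^2\rho^2|z|^{-k-1}$. In the variable $z+\ell(z)$, the amplitude $\varpi$ therefore satisfies $\|\varpi-1\|_1\lesssim\rho$ and $\|\varpi''\|_1\lesssim\rho^{-1}$. Hence the kernel is
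$$\pi\delta(y-y')+O\big(\rho\langle\rho(y-y')\rangle^{-2}\big),$$
and Schur's test gives the first bound. The second follows from
$$\Xi_+(y)-I=-\int_y^\infty\widetilde G-\int_y^\infty\widetilde G(\Xi_+-I)$$
by Gronwall's inequality. ∎

**Proposition 2.4.** *Assume (1.3), fix $\rho>0$, and let $|z|\ge\rho$, $\operatorname{Im}z\ge0$.*

*(a) The solutions $\psi_\pm$ exist, are continuous in $z$, and are analytic in the interior. The functions $\psi_\pm e^{\mp i\varphi}$ are bounded, (2.2) holds with $\varphi$ in place of $L$, and $a\to1$ as $z\to\infty$. For $y\ge1$ and $\sigma=y^{-\alpha}+y^{-1/2}$,*
$$\psi_+e^{-i\varphi}=\big(O(\sigma),\ 1+O(\sigma^2+y^{1-4\alpha})\big)^T.\tag{2.5}$$

*(b) The functions $a-1$ and $b$ belong to $H^1(\mathbb R\setminus[-\rho,\rho])$. The bounds in (a) and (b) are uniform on bounded sets of $\mathcal T^\alpha\times H^{1,1}$.*

*(c) Suppose that $w_\nu\to w$ pointwise with uniform bounds in $\mathcal T^\alpha$, and $g_\nu\to g$ in $H^{1,1}$. Then $\psi_\pm(0,z)$ and $a$ converge uniformly, and $b$ converges in $L^2\cap L^\infty$.*

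**Proof.** Move $\chi(\cdot/Y)w$ into $g$, with $Y$ large and fixed. Apply Lemma 2.2 with $n=4$ and $d=\langle y\rangle^{-\alpha}1_{|y|\ge Y}$. Since $5\alpha>3/2$, we have $\langle y\rangle\gamma\in L^2$. Also $|g(y)|\lesssim\langle y\rangle^{-1/2}$. Now
$$(\varphi-L)'=\frac{|u_0|^2-|w|^2}{2z}-\frac{\operatorname{Im}(\bar u_0u_0'-\bar ww')}{4z^2}+O\Big(\frac{d^4+d|g|}{|z|}\Big).$$
Integrate the term $\bar wg'$ by parts and use the Cauchy–Schwarz inequality. This shows that $\varphi-L$ has analytic limits $\ell_\pm(z)=O(1/z)$ as $y\to\pm\infty$, with remainder $O(|y|^{1-4\alpha}+|y|^{-\alpha-1/2}+|y|^{-1})$. Hence
$$\psi_\pm=S\mu_\pm e^{\pm i(L+\ell_\pm)}.$$
Part (a) follows from (2.2), (2.3) and the Riemann–Lebesgue lemma.

For (b) we adapt the argument of [16]. Up to the factors $e^{\pm i\ell_+-i\ell_-}$, the functions $a$ and $b$ form the first column of $\Xi_+(0)^{-1}\Xi_-(0)$. We have
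$$\partial_z\Xi_+(0)=-\Xi_+(0)\int_0^\infty\Xi_+^{-1}(\partial_z\widetilde G)\,\Xi_+\,dy.$$
The entries of $\partial_z\widetilde G$ are as in Lemma 2.3, with $A_0\lesssim\langle y\rangle\gamma$. Writing $\Xi_+=I+(\Xi_+-I)$ gives
$$\|\partial_z\Xi_+(0)\|_{L^2_z}\lesssim\|\langle y\rangle\gamma\|_2+\int_0^\infty\langle y\rangle\gamma(y)\|\gamma\|_{L^2(y,\infty)}\,dy.$$
This is finite because $\int_0^\infty\|\gamma\|^2_{L^2(y,\infty)}dy=\int_0^\infty y\gamma^2\,dy$. The same argument applies to $\Xi_-$.

For (c), split all integrals at $|y|=Y'$. The outer parts are small for large $Y'$, uniformly in $\nu$, by the estimates above. On $|y|\le Y'$, all derivatives of $w_\nu$ converge uniformly, so $L_\nu-L\to0$ uniformly and $\sup_z|G_\nu-G|\to0$ in $L^2_y$. The Volterra equations and Lemma 2.3 then give the stated convergence. ∎

## 3. An a priori estimate for the tail

In Sections 3–5 we assume $u_0\in C_c^\infty$, so that the classical Lax theory applies. The constants will depend on $u_0$ only through bounds for $w$ and $g$ and on the scattering data in $|z|\ge\rho_0$. They will not depend on the support. Throughout, $v_1\le x/t\le v_2$, $t$ is large, and $\varepsilon$ is small. Put
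$$\rho=t^{-\alpha+\varepsilon},\qquad \eta=\rho+t\rho^3,\qquad\sigma=t^{-\alpha}+t^{-1/2}.$$
Since $\alpha>1/3$, we have $\eta\to0$.

At the fixed point $x$, let $U_u(z)$ solve the time part of the Lax pair,
$$\partial_tU_u=\big(-2iz^2\sigma_3+2zQ_u+i\sigma_3(\partial_xQ_u-Q_u^2)\big)U_u,\qquad U_u|_{t=0}=I.$$
Define $U_W$ in the same way. Both matrices are entire and symmetric, and they lie in $SU(2)$ for real $z$.

Let $(1,f_-)^T$ and $(f_+,1)^T$ be proportional to the left and right Jost solutions of $W_0$ at $y=x$. Set
$$F^0=\begin{pmatrix}1&f_+\\f_-&1\end{pmatrix},\qquad F=U_WF^0e^{2itz^2\sigma_3}.$$
Apply Lemma 2.2 to $W_0$, with $d=t^{-\alpha}1_{[x/4,4x]}$ and $n\varepsilon\ge2$. Then $\|\gamma\|_1\lesssim t^{-1/2}$ and $\|\gamma\|_2\lesssim t^{-1}$. By (2.3),
$$|f_\pm(z)|\lesssim t^{-\alpha}/|z|+t^{-1/2}=o(1),\qquad |z|\ge\rho,\quad \operatorname{Im}z\ge0.\tag{3.1}$$
For real $z$ the matrix $S$ is unitary, so $|f_++\bar f_-|\lesssim|\mu_-^\dagger\mu_+|$. Hence, on real $|z|>\rho$,
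$$\|f_++\bar f_-\|_\infty\lesssim t^{-1/2},\qquad\|f_++\bar f_-\|_2\lesssim t^{-1}.\tag{3.2}$$
The columns of $F$ are normalized Jost solutions of $W(t)$. Thus $F$ is analytic for $|z|>\rho$, $\operatorname{Im}z>0$, is continuous up to the boundary, and equals $I+O(1/z)$ at infinity.

**Lemma 3.1.** *For $|z|\ge\rho$ and $\operatorname{Im}z\ge0$, we have $\|F(z)\|\le2\exp(C\eta/|z|)$.*

**Proof.** By (3.1), $\|(F^0)^{\pm1}\|\le2$, so $\|F\|\le2$ on the real axis. Let $\Lambda$ be the larger of $1$ and the maximum of $\|F\|$ on the semicircle $|z|=\rho$. The harmonic measure of this semicircle in the exterior region is
$$\frac2\pi\arg\frac{z-\rho}{z+\rho}\le\frac{4\rho}{\pi|z|}.$$
Since $\log\|F\|$ is subharmonic and bounded above,
$$\|F(z)\|\le2\Lambda^{4\rho/(\pi|z|)}.\tag{3.3}$$
On $|z|=3\rho$ the exponent is less than $1/2$, so $\|U_W\|\le4\Lambda^{1/2}e^{18t\rho^2}$ there. The matrix $U_W$ is entire and unitary on $\mathbb R$. The maximum principle therefore gives the same bound in the whole half disc $|z|\le3\rho$.

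Returning to $|z|=\rho$, we obtain $\Lambda\le8\Lambda^{1/2}e^{20t\rho^2}$. Hence $\Lambda\le64e^{40t\rho^2}$, and (3.3) gives the claim. ∎

Extend $F$ to the lower half plane by symmetry.

**Proposition 3.2.** *There is a matrix $F_*=O(\eta)$, independent of $z$, such that $F_*/z$ is symmetric and, on $\rho_0\le|z|\le2\rho_0$,*
$$F(z)=I+\frac{F_*}z+O(\eta^2)+H(z),\qquad \|H\|_\infty=o(1),\quad\|H\|_{L^2(dA)}\lesssim t^{-1}.$$

**Proof.** Let $\Delta=F_+-F_-$ be the jump of $F$ on the real axis. Then $\|\Delta\|=|f_++\bar f_-|$. For $|z|>\eta$, Cauchy's formula gives
$$F(z)-I=\frac1{2\pi i}\oint_{|s|=\eta}\frac{F(s)-I}{z-s}\,ds+H(z),\qquad H(z)=\frac1{2\pi i}\int_{\mathbb R\setminus[-\eta,\eta]}\frac{\Delta(s)\,ds}{s-z}.$$
By Lemma 3.1, $F=O(1)$ on the circle. The first integral is therefore $F_*/z+O(\eta^2)$, with $F_*=O(\eta)$. The $L^2$ bound for $H$ follows from (3.2) on each horizontal line.

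For $\rho_0/4\le|z|\le4\rho_0$, Lemma 3.1 gives $\|U_W\|\lesssim e^{Ct|\operatorname{Im}z|}$. The classical Jost solutions of $W_0$ at $y=x$ are entire and obey the same bound, because $|\partial_y|\psi|^2|\le2|\operatorname{Im}z||\psi|^2$ and $W_0$ is supported in $[x/4,4x]$. For real $z$ they are unit vectors, so the denominators of $f_\pm$ are bounded below by (3.1). Cauchy's estimate now gives $\|\Delta'\|\lesssim t$ for $\rho_0/2\le|s|\le3\rho_0$. Splitting the integral for $H$ at $|s-\operatorname{Re}z|=t^{-2}$ and using (3.2), we get $\|H\|_\infty\lesssim t^{-1/2}\log t$. ∎

## 4. Conjugation and $\bar\partial$ extensions

For $\operatorname{Im}z\ge0$ define
$$M^0=\big(\psi_-/a,\ \psi_+\big)(x,z)\,e^{i\varphi(x,z)\sigma_3},\qquad M=U_uM^0e^{2itz^2\sigma_3}.$$
The matrix $M$ is the solution of the classical Riemann–Hilbert problem for $u$, multiplied on the right by
$$\exp\Big(i\sigma_3\Big[\frac{m(x)-m(\infty)}{2z}-\frac{p(x)-p(\infty)}{4z^2}\Big]\Big).$$
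The $1/z$ coefficient of the classical solution has first row $\frac1{2i}\big(-\int_x^\infty|u(t)|^2,\ u\big)$. Since $D=\int_x^\infty(|u_0|^2-|u(t)|^2)$, we obtain
$$M=I+\frac{\mathcal A[u]}{2iz}+O(z^{-2}),\qquad z\to\infty.\tag{4.1}$$

Choose $\rho_0<\rho_1<\rho_2<2\rho_0$ so that $a$ has no zeros in the closed half annulus $\Omega_0=\{\rho_1\le|z|\le\rho_2,\ \operatorname{Im}z\ge0\}$. Put
$$K^0=(F^0)^{-1}M^0,\qquad K=e^{-2itz^2\sigma_3}K^0e^{2itz^2\sigma_3}.$$
These definitions give the exact identity
$$MK^{-1}F^{-1}=U_uU_W^{-1},\tag{4.2}$$
whose right side is entire.

**Lemma 4.1.** *On $\Omega_0$,*
$$K^{-1}=I+O(e^{-ct\operatorname{Im}z})E_{21}+O\big(\eta^2+t^{-1}+\sigma e^{-ct\operatorname{Im}z}\big).$$

**Proof.** Note that $\sigma^2+t^{1-4\alpha}\lesssim\eta^2+t^{-1}$. By (2.5) and (3.1), both $K^0_{22}$ and $\det K^0$ equal $1+O(\eta^2+t^{-1})$.

Up to the factor $1/\det F^0$, the entry $K^0_{12}$ is the Wronskian of the right solutions for $u_0$ and $W_0$. Likewise $K^0_{21}$ is the Wronskian of the two left solutions. Both are constant on $[x/2,2x]$, where $u_0=W_0$. Evaluate the first at $2x$ and the second at $x/2$. Then (2.2), (2.3) and (2.5) give
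$$|K^0_{12}|\lesssim\sigma e^{-\frac32x\operatorname{Im}z},\qquad|K^0_{21}|\lesssim e^{-\frac34x\operatorname{Im}z}.$$
By the choice of $\rho_0$, we have $|e^{\pm4itz^2}|\le e^{\frac14x\operatorname{Im}z}$ on $\Omega_0$. This bounds the off-diagonal entries of $K$. Finally, $K_{11}=(\det K+K_{12}K_{21})/K_{22}$. ∎

Let $\mathcal Z'$ be the set of zeros with $|z_k|>\rho_2$ that are not in $\mathcal Z$. Choose a fixed $\vartheta\in(0,\pi/4)$ so small that the sectors
$$\Omega_+=\{0\le\arg(z-\xi)\le\vartheta\},\qquad\Omega_-=\{\pi-\vartheta\le\arg(z-\xi)\le\pi\}$$
stay away from $\mathcal Z\cup\mathcal Z'$. We use the following smooth cutoffs:

- $\omega$ depends only on $\arg(z-\xi)$, is supported in $\Omega_+\cup\Omega_-$, and equals $1$ near the angles $0$ and $\pi$.
- $\chi_0$ is radial, equals $1$ for $|z|\le\rho_1$, and vanishes for $|z|\ge\rho_2$.
- For $z_k\in\mathcal Z'$, $\chi_{z_k}$ equals $1$ near $z_k$ and is supported in a small fixed disc.

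Redefine $r$ on $(-\rho_0,\rho_0)$ by linear interpolation, so that $r\in H^1(\mathbb R)$. Set
$$\mathcal R=\begin{cases}I-\omega\, r(\operatorname{Re}z)\,e^{2i\Theta}E_{21}&\text{in }\Omega_+,\\[2pt] I-\omega\,\dfrac{\bar r}{1+|r|^2}(\operatorname{Re}z)\,e^{-2i\Theta}E_{12}&\text{in }\Omega_-,\\[8pt] I-\chi_{z_k}\dfrac{c_ke^{2i\Theta(z_k)}}{z-z_k}E_{21}&\text{near }z_k\in\mathcal Z',\\[6pt] I&\text{elsewhere.}\end{cases}$$

We have $p(x)=O(1)$ and $m(x)\lesssim t^{1-2\alpha}+\log t=o(t^{1/2})$. For $|z|\ge\rho_0$,
$$\operatorname{Im}\Theta=\operatorname{Im}z\,\big(4t(\operatorname{Re}z-\xi)+O(1+m(x))\big).$$
It follows that $e^{2i\Theta(z_k)}=O(e^{-ct})$ for $z_k\in\mathcal Z'$. In the sectors we have $\operatorname{Im}z\le|\operatorname{Re}z-\xi|$, and $(1+m(x))^2/t$ is bounded. Therefore
$$|e^{\pm2i\Theta}|\lesssim e^{-4t|\operatorname{Re}z-\xi|\operatorname{Im}z}\qquad\text{in }\Omega_\pm\cap\{|z|\ge\rho_0\}.\tag{4.3}$$

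In the upper half plane define
$$X=\big[\chi_0U_uU_W^{-1}+(1-\chi_0)M\mathcal R\big]T^{-\sigma_3},\tag{4.4}$$
and extend $X$ by symmetry.

**Lemma 4.2.** *The matrix $X$ is continuous across $\mathbb R\setminus\{\xi\}$ and bounded near $\xi$. Its poles in $\mathbb C^+$ are the points of $\mathcal Z$, where it satisfies (1.5).*

**Proof.** Continuity across $\mathbb R$ amounts to the real-linear condition $X_+=\sigma_2\overline{X_+}\sigma_2$. It therefore suffices to show that each of the two matrices combined in (4.4) is in $SU(2)$ on the real axis.

For real $z$, complete the Jost solutions to matrices $(\psi_+^\sharp,\psi_+)$ and $(\psi_-,\psi_-^\sharp)$ in $SU(2)$. Then
$$\psi_-=a\psi_+^\sharp+b\psi_+,\qquad\psi_+=\bar b\psi_-+a\psi_-^\sharp,\qquad|a|^{-2}=1+|r|^2.$$
For $z>\xi$ we get $M\mathcal R=U_u(\psi_+^\sharp,\psi_+)e^{i\Theta\sigma_3}$ and $|T|=1$. For $z<\xi$ we get $M\mathcal R=U_u(\psi_-,\psi_-^\sharp)a^{-\sigma_3}e^{i\Theta\sigma_3}$ and $|aT_+|=1$. In both cases $M\mathcal RT^{-\sigma_3}\in SU(2)$. The same holds for $U_uU_W^{-1}T^{-\sigma_3}$ on the real support of $\chi_0$.

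The functions $T^{\pm1}$ are bounded because $\kappa$ is bounded. Finally, $\operatorname{Res}_{z_k}Me_1=c_ke^{2i\Theta(z_k)}Me_2$. Thus $\mathcal R$ removes the poles in $\mathcal Z'$, and the factor $T^{-\sigma_3}$ gives (1.5) at the others. ∎

## 5. The model problem and the remaining $\bar\partial$ problem

The matrix $N$ has determinant one and is unitary on $\mathbb R$. If $B$ is the Blaschke product of its poles in $\mathbb C^+$, the maximum principle gives
$$\|N(z)\|\le|B(z)|^{-1},\qquad z\in\mathbb C^+.\tag{5.1}$$
Thus $N^{\pm1}$ is bounded away from the poles, whatever the residue coefficients are. The same bound holds for every reflectionless problem below.

Put $\Theta_0=\Theta(\xi)+2t(z-\xi)^2$. In the sectors, let $\mathcal R_0$ be obtained from $T^{\sigma_3}\mathcal RT^{-\sigma_3}$ by replacing $r(\operatorname{Re}z)$, $T$ and $\Theta$ with $r(\xi)$, $T_0(z-\xi)^{i\kappa(\xi)}$ and $\Theta_0$. Let $\mathcal R_0=I$ elsewhere in $\mathbb C^+$. Appendix B supplies a bounded symmetric matrix $P$ of determinant one, continuous away from $\xi$, with $\bar\partial P=P\,\bar\partial\mathcal R_0$ in $\mathbb C^+$ and
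$$P=I+\frac{P_*}{z-\xi}+O\Big(\frac1{t|z-\xi|^2}\Big),\qquad2iP_*=\begin{pmatrix}0&h\\\bar h&0\end{pmatrix}.\tag{5.2}$$
Let $\chi_\xi$ be a radial cutoff that equals $1$ near $\xi$ and has small fixed support. Define
$$\Pi=N\big(I+\chi_\xi(P-I)\big),\qquad Z=X\Pi^{-1}.$$
The matrices $X$ and $\Pi$ satisfy the same residue conditions, so $Z$ has no poles. It is bounded for each fixed $(x,t)$ and has no jumps. In the sense of distributions,
$$\bar\partial Z=ZV,\qquad V=\Pi\big(X^{-1}\bar\partial X-\Pi^{-1}\bar\partial\Pi\big)\Pi^{-1}.\tag{5.3}$$
The invertibility of $X$ on $\Omega_0$ is checked in the next proof. Write
$$\|V\|_*=\sup_{z'}\iint\frac{\|V(z)\|}{|z-z'|}\,dA(z).$$

**Proposition 5.1.** *We have $\|V\|_*=o(1)$ and $V=V_0+V_1+V_2$, where*
$$V_0=-\frac{\bar\partial\chi_0}{z}\,NT^{\sigma_3}F_*T^{-\sigma_3}N^{-1},\qquad V_1=-\frac{\bar\partial\chi_\xi}{z-\xi}\,NP_*N^{-1},\qquad\|V_2\|_{L^1}\lesssim t^{-3/4}+\eta^2.$$

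**Proof.** By symmetry it suffices to work in $\mathbb C^+$. The matrices $\Pi^{\pm1}$ and $T^{\pm\sigma_3}$ are bounded on the support of $V$.

*The annulus $\Omega_0$.* By (4.2), $X=MYT^{-\sigma_3}$ with
$$Y=\chi_0K^{-1}F^{-1}+(1-\chi_0)\mathcal R.$$
By Lemma 4.1 and Proposition 3.2, $Y$ is a bounded lower unipotent matrix plus $o(1)$. Hence $Y^{-1}$ is bounded. The same estimates give
$$Y^{-1}\bar\partial Y=-\bar\partial\chi_0\,\frac{F_*}z+O\big(\eta^2+t^{-1}+\|H(z)\|+e^{-ct\operatorname{Im}z}\big)+O(\|\bar\partial\mathcal R\|).$$
The first term produces $V_0$. The second is bounded and has $L^1$ norm $O(\eta^2+t^{-1})$. The third is estimated with the sectors.

*The sectors.* Differentiating $r(\operatorname{Re}z)$ gives, by (4.3), a term bounded by a constant times
$$|r'(\operatorname{Re}z)|\,e^{-4t|\operatorname{Re}z-\xi|\operatorname{Im}z}.\tag{5.4}$$
On the support of $\bar\partial\omega$, we have $|\bar\partial\omega|\lesssim|z-\xi|^{-1}$, and the exponentials are $O(e^{-ct|z-\xi|^2})$. Near $\xi$ on this set,
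$$|T(z)-T_0(z-\xi)^{i\kappa(\xi)}|+|r(\operatorname{Re}z)-r(\xi)|\lesssim|z-\xi|^{1/2},\qquad|\Theta-\Theta_0|\lesssim(1+m(x))|z-\xi|.$$
The estimate for $T$ is the standard one for $r\in H^1$; see [2, Proposition 3.1]. Where $\chi_\xi=1$, the $\bar\partial\omega$ terms of $X$ and $\Pi$ are subtracted in (5.3). Elsewhere each is exponentially small. Their total is bounded by a constant times
$$\big(|z-\xi|^{-1/2}+1+m(x)\big)e^{-ct|z-\xi|^2}.\tag{5.5}$$
By Appendix A, (5.4) and (5.5) have $L^1$ norm $O(t^{-3/4}+m(x)/t)=O(t^{-3/4}+\eta^2)$. Their $\|\cdot\|_*$ norm is $O(t^{-1/4}+m(x)t^{-1/2})=o(1)$.

*The other cutoffs.* By (5.2), differentiating $\chi_\xi$ gives $V_1+O(t^{-1})$ on a fixed annulus. The cutoffs $\chi_{z_k}$ contribute $O(e^{-ct})$.

Finally, a bounded function whose $L^1$ norm is $o(1)$ also has $\|\cdot\|_*$ norm $o(1)$. ∎

## 6. Long time asymptotics for the focusing KE equation

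**Proof of Theorem 1.1.** First let $u_0\in C_c^\infty$. Since $Z\to I$ as $z\to i\infty$, Liouville's theorem and (5.3) give
$$Z(z)=I+\frac1\pi\iint\frac{Z(s)V(s)}{z-s}\,dA(s).\tag{6.1}$$
Because $\|V\|_*=o(1)$, we have $\|Z\|_\infty\le2$. By Fubini's theorem, the $L^1$ norm of $Z-I$ on a fixed compact set is $O(\|V\|_{L^1})=O(\eta+t^{-1/2})$. Also, $V_0+V_1=O(\eta+t^{-1/2})$ is supported in such a set. Hence
$$\lim_{z\to i\infty}z(Z-I)=\frac1\pi\iint ZV\,dA=\frac1\pi\iint(V_0+V_1)\,dA+O(t^{-3/4}+\eta^2).$$
The Cauchy–Pompeiu formula evaluates the last integral at $z=0$ and $z=\xi$. For large imaginary $z$ we have $M=ZNT^{\sigma_3}$. Comparing with (4.1), we obtain
$$\mathcal A[u]=\mathcal A_{\rm sol}+\mathcal A_{\rm rad}+N(0)T(0)^{\sigma_3}(2iF_*)T(0)^{-\sigma_3}N(0)^{-1}+O(t^{-3/4}+\eta^2).\tag{6.2}$$

We next identify $F_*$. The only relation between $u_0$ and $W_0$ used in Sections 4 and 5 is that they agree on $[x/2,2x]$. We may therefore apply (6.2) to the datum $W_0$ itself, keeping the same $F$. These data form a bounded family in the class (1.3). By (2.3) and (2.4), their coefficient $a$ is bounded away from zero in $|z|\ge\rho_0$, and their reflection coefficient is $O(t^{-1/2})$ in $L^\infty$ and $O(t^{-1})$ in $L^2$. For them $N=I$ and $h=O(t^{-1})$, while $\int_{-\infty}^\xi\kappa$ and $T(0)-1$ are $O(t^{-2})$. Thus
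$$\mathcal A[W](x,t)=2iF_*+O(t^{-3/4}+\eta^2).$$
Together with (6.2), this gives
$$\mathcal A[u]=\mathcal A+O(t^{-3/4}+\eta^2),\qquad\mathcal A_{\rm tail}=O(\eta+t^{-3/4}).\tag{6.3}$$

For a general datum, take the approximations $\chi(\cdot/\nu)w+g_\nu$, with $g_\nu\in C_c^\infty$ and $g_\nu\to g$ in $H^{1,1}$. By Proposition 2.4, for large $\nu$ their coefficients $a$ are uniformly bounded below on $\Omega_0$ and on real $|z|\ge\rho_0$. Their reflection coefficients are bounded in $H^1$ and converge in $L^2\cap L^\infty$. By Hurwitz's theorem, their zeros in $|z|>\rho_2$ are simple and converge, and so do the $c_k$. We assign each zero to $\mathcal Z$ or $\mathcal Z'$ according to its limit.

Then (6.3) holds uniformly in $\nu$. For fixed $(x,t)$, every term in it converges as $\nu\to\infty$, by Propositions 2.1 and 2.4. Hence (6.3) holds for $u_0$.

Finally, $q=u\,e^{2i\beta(m(x)+D)}$, and $\mathcal A$ is bounded and Hermitian. For small $\varepsilon$,
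$$\eta^2\lesssim t^{-3/4}+t^{2-6\alpha+6\varepsilon},\qquad\eta\lesssim t^{-1/2}+t^{1-3\alpha+3\varepsilon}.$$
After renaming $\varepsilon$, we obtain (1.6)–(1.8). ∎

**Proof of Corollary 1.2.** The other poles in $\mathcal Z$ have velocity greater than $v_2$, so their coefficients in (1.5) are exponentially large. Multiply $N$ on the right by $B^{\sigma_3}$, where $B$ is their Blaschke product. This moves these poles to the second column, with exponentially small coefficients, and Lemma 7.1 below removes them. The remaining one-pole problem gives
$$|2i(N_1)_{12}|=2\operatorname{Im}z_k\ \operatorname{sech}\Big(2\operatorname{Im}\Theta(z_k)-\log\frac{|c_kB(z_k)^2T(z_k)^{-2}|}{2\operatorname{Im}z_k}\Big)+o(1).$$
Here
$$\operatorname{Im}\Theta(z_k)=\operatorname{Im}z_k\Big(x-vt-\frac{m(x)}{2|z_k|^2}\Big)-p(x)\operatorname{Im}\frac1{4z_k^2},$$
and $p(x)$ has a limit as $x\to\infty$. Wherever the hyperbolic secant is not small, $\xi\to\operatorname{Re}z_k$, so $T(z_k)$ also has a limit. The claim follows from (1.8). ∎

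## 7. Meromorphic solutions and sharpness

It is known that the amplitudes of solitons add up at a synchronized collision; see, for example, [17]. We build the tail from trains of small, well separated solitons, each train aimed at a single point.

**Lemma 7.1.** *Let $M$ solve a symmetric reflectionless problem with residue conditions $\operatorname{Res}_{z_k}M=\lim M\gamma_kE_k$, where $E_k\in\{E_{12},E_{21}\}$. Let $M^\flat$ solve the problem with some poles deleted. Surround the deleted poles by disjoint discs in $\mathbb C^+$, of radii $r_k$, containing no other poles. Suppose that $\|M^\flat\|\le\Lambda_k$ on the $k$-th disc and that $\sum|\gamma_k|\Lambda_k^2/r_k$ is sufficiently small. Then, near infinity,*
$$M(M^\flat)^{-1}=I+\sum_{\ell\ge1}Z_\ell z^{-\ell},\qquad\|Z_\ell\|\lesssim\sum_k|\gamma_k|\Lambda_k^2(2|z_k|)^{\ell-1}.$$
*The sums in $k$ are over the deleted poles.*

**Proof.** Remove each deleted pole by the factor $I-\chi_{z_k}\gamma_kE_k/(z-z_k)$ and its symmetric counterpart, and divide by $M^\flat$. The result solves (6.1), with $\|V\|\lesssim|\gamma_k|\Lambda_k^2r_k^{-2}$ on the $k$-th disc and its reflection. Thus $\|V\|_*$ is small and $\|Z\|_\infty\le2$. The bound follows from $Z_\ell=\pi^{-1}\iint z^{\ell-1}ZV\,dA$. ∎

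**Proof of Theorem 1.3.** *Step 1: the trains.* We choose $x_1<x_2<\cdots$ inductively, each sufficiently large. Let $t_n=x_n$ in case (a) and $t_n=x_n^{1+\alpha}/100$ in case (b). Put
$$\delta_n=x_n^{-\alpha},\qquad \nu_n=\Big\lfloor\frac{t_n\delta_n^2}{5\log x_n}\Big\rfloor,$$
and require $\nu_n\ge2$ and $\delta_{n+1}\le\delta_n/10$. The $n$-th train has the eigenvalues $\delta_n(l/\nu_n+i)$, $1\le l\le\nu_n$.

Number all eigenvalues consecutively as $z_1,z_2,\dots$, and put $J_n=\nu_1+\dots+\nu_n$. Write $x(k)$ and $\delta(k)$ for the parameters of the train containing $z_k$. For $z_k$ in the $n$-th train, take $r_k=\delta_n/(3\nu_n)$. Then
$$r_k\ge\frac1{x(k)},\qquad\varrho_{kl}:=\Big|\frac{z_k-z_l}{z_k-\bar z_l}\Big|\ge\frac1{x(k)}\quad(l\ne k).$$

Let
$$B_j=\prod_{l\le j}\frac{z-z_l}{z-\bar z_l},\qquad\mathcal B_n=\frac{B_{J_n}}{B_{J_{n-1}}},\qquad\theta(z;y,s)=zy+2sz^2.$$
For $z_k$ in the $n$-th train, set
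$$C_k=\frac{e^{2i\theta(z_k;x_n,t_n)}}{B_{J_{n-1}}(z_k)^2\,\mathcal B_n'(z_k)}.$$
Let $M=I+M_1/z+\cdots$ solve the reflectionless problem with residue matrices $C_ke^{-2i\theta(z_k;y,s)}E_{12}$, $k\le J_n$. Then $u^{(n)}(y,s)=2i(M_1)_{12}$ is a multisoliton solution of NLS.

Define positions $y_k$ by $|C_kB_{k-1}(z_k)^2|=2\delta(k)e^{-2\delta(k)y_k}$. For $z_k$ in the $n$-th train, with sums taken over that train,
$$y_k=x_n+4t_n\operatorname{Re}z_k+\frac1{2\delta_n}\Big(\sum_{l>k}\log\varrho_{kl}-\sum_{l<k}\log\varrho_{kl}\Big).$$
Within a train, $\varrho_{kl}<1$ depends only on $|k-l|$, so the bracket increases with $k$. Consecutive positions therefore differ by at least $4t_n\delta_n/\nu_n\ge20\delta_n^{-1}\log x_n$. Also $|y_k-x_n|\le5t_n\delta_n\le x_n/20$.

We take $x_n$ so large that the gap before the $n$-th train is at least $x_n/2$, and $\delta_nx_n\ge40J_{n-1}\log x_n$. Then the $y_k$ increase, and
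$$\delta(k)\,|y_k-y_l|\ge20\,|k-l|\log x(k)\qquad\text{for all }k,l.\tag{7.1}$$

*Step 2: the data are bounded in $\mathcal T^\alpha$.* Fix $y$ and let $s=0$. Let $j$ be the number of positions not exceeding $y$, and let $y_{j_*}$ be a position nearest to $y$. Replacing $M$ by $MB_j^{-\sigma_3}$ leaves $u^{(n)}$ unchanged and moves the first $j$ poles to the first column. The new residue coefficients satisfy
$$|\gamma_k|=2\delta(k)e^{-2\delta(k)|y-y_k|}\prod_l\varrho_{kl}^{-2}.$$
The product is over $j<l<k$ if $k>j$, and over $k<l\le j$ if $k\le j$. It has at most $|k-j_*|$ factors. Since $|y-y_k|\ge|y_{j_*}-y_k|/2$, (7.1) gives
$$|\gamma_k|\le2\delta(k)\,e^{-\delta(k)|y-y_k|}\,x(k)^{-8|k-j_*|}.\tag{7.2}$$

Apply Lemma 7.1, keeping only the pole $z_{j_*}$. By (5.1), $\Lambda_k\lesssim x(k)$, so $\sum|\gamma_k|\Lambda_k^2/r_k\lesssim x_1^{-5}$. The residue of the one-pole matrix $M^\flat$ has norm at most $|\gamma_{j_*}|$, because its analytic column has norm at most one. Considering $|y|\le2x(k)$ and $|y|>2x(k)$ separately, we see that
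$$\delta(k)^\ell e^{-\delta(k)|y-y_k|}\lesssim_\ell\langle y\rangle^{-\ell\alpha}.$$
Hence the Laurent coefficients $M_\ell$ of $MB_j^{-\sigma_3}$ are $O(\langle y\rangle^{-\ell\alpha})$, uniformly in $n$ and in the choice of the $x_n$.

With $j$ held fixed, the Lax equation reads
$$\partial_yM_\ell=-i[\sigma_3,M_{\ell+1}]+i[\sigma_3,M_1]M_\ell.$$
By induction on $k$, we get $|\partial_y^ku^{(n)}(y,0)|\lesssim_k\langle y\rangle^{-(k+1)\alpha}$, with the same uniformity.

*Step 3: the collision.* At $(y,s)=(x_n,t_n)$ use the matrix $MB_{J_{n-1}}^{-\sigma_3}$. The coefficients of the $n$-th train are now $1/\mathcal B_n'(z_k)$. The problem with only these poles has the solution
$$M^\flat=\frac12\begin{pmatrix}1+\mathcal B_n&\mathcal B_n^{-1}-1\\1-\mathcal B_n&\mathcal B_n^{-1}+1\end{pmatrix},\qquad2i(M_1^\flat)_{12}=-2\nu_n\delta_n.$$
The earlier poles have coefficients $O(e^{-2\delta_{n-1}x_n})$, with constants that depend only on the earlier trains. On their discs, $\|M^\flat\|\le2^{\nu_n}$ by (5.1), and $\nu_n\le x_n^{1-\alpha}$. For large $x_n$, Lemma 7.1 therefore gives
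$$|u^{(n)}(x_n,t_n)|\ge\nu_n\delta_n\gtrsim\frac{t_n\delta_n^3}{\log x_n}.\tag{7.3}$$

*Step 4: the limit.* Keep the first $n$ trains and $y$ fixed, and let $x_{n+1}\to\infty$. By (7.2), (5.1) and Lemma 7.1, deleting the last train shows that $u^{(n+1)}(y,0)\to u^{(n)}(y,0)$. By Step 2 and $\alpha>1/6$, this convergence also holds in $\mathcal W$.

Put $v^{(n)}=u^{(n)}-u^{(n)}(\cdot,0)$. By Proposition 2.1(a), we can choose $x_{n+1}$ so large that
$$\|u^{(n+1)}(\cdot,0)-u^{(n)}(\cdot,0)\|_{\mathcal W}+\sup_{|s|\le t_n}\|v^{(n+1)}(s)-v^{(n)}(s)\|_{H^1}\le2^{-n}t_n^{-1}.$$
Then $u^{(n)}$ converges to a global solution $u\in u_0+C(\mathbb R;H^1)$ with $u_0\in\mathcal T^\alpha$, and $|u-u^{(n)}|(x_n,t_n)\lesssim t_n^{-1}$. This is negligible compared with (7.3). Since $|q|=|u|$ and $q_0=u_0e^{2i\beta m}\in\mathcal T^\alpha$, the bounds (a) and (b) follow.

Finally, let $\alpha>1/3$. Proposition 2.4(c) gives $b=0$, so $|a|=1$ on $\mathbb R\setminus\{0\}$. By Hurwitz's theorem, the zeros of $a$ are exactly the $z_k$, and they are simple. All have positive real part, so $\mathcal Z=\emptyset$. ∎

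## Appendix A. Integrals for the $\bar\partial$ problem

Write $z=\xi+s+i\tau$ with $0\le\tau\le|s|$. The Cauchy–Schwarz inequality in $s$ gives, as in [12, 2],
$$\iint|r'|e^{-4t\tau|s|}\,dA\lesssim\|r'\|_2\int_0^\infty\frac{e^{-4t\tau^2}}{(t\tau)^{1/2}}\,d\tau\lesssim t^{-3/4},$$
$$\iint\frac{|r'|e^{-4t\tau|s|}}{|z-z'|}\,dA\lesssim\|r'\|_2\int_0^\infty\frac{e^{-4t\tau^2}}{|\tau-\operatorname{Im}z'|^{1/2}}\,d\tau\lesssim t^{-1/4}.$$
For $k\in\{0,\frac12\}$, scaling shows that $|z-\xi|^{-k}e^{-ct|z-\xi|^2}$ has $L^1$ norm $O(t^{k/2-1})$ and $\|\cdot\|_*$ norm $O(t^{(k-1)/2})$. For a bounded function $f$, splitting the integral near $z'$ gives $\|f\|_*\lesssim\|f\|_\infty^{1/2}\|f\|_1^{1/2}$.

## Appendix B. The parabolic cylinder model

We use the following known result [2, Appendix A; 1, Appendix C]. Write $\kappa=\kappa(\xi)$. There is a bounded symmetric matrix $M^{PC}(\zeta)$ of determinant one, analytic off the rays $\arg\zeta=\pm\pi/4,\pm3\pi/4$. Its restriction to $\pi/4<\arg\zeta<3\pi/4$ continues to an analytic matrix $P^a$ on $\mathbb C^+$, and
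$$M^{PC}=\begin{cases}P^a\big(I-r_\xi\zeta^{-2i\kappa}e^{i\zeta^2/2}E_{21}\big),&0<\arg\zeta<\pi/4,\\[4pt] P^a\Big(I-\dfrac{\bar r_\xi}{1+|r_\xi|^2}\zeta^{2i\kappa}e^{-i\zeta^2/2}E_{12}\Big),&3\pi/4<\arg\zeta<\pi.\end{cases}$$
As $\zeta\to\infty$,
$$M^{PC}=I-\frac i\zeta\begin{pmatrix}0&\beta_{12}\\\bar\beta_{12}&0\end{pmatrix}+O(\zeta^{-2}),\qquad\beta_{12}=\frac{\sqrt{2\pi}\,e^{i\pi/4-\pi\kappa/2}}{r_\xi\,\Gamma(-i\kappa)}.$$
The lower entry is fixed by the symmetry, and all bounds are uniform for bounded $r_\xi$.

Take $\zeta=\sqrt{8t}\,(z-\xi)$, put $P=P^a\mathcal R_0$ in $\mathbb C^+$, and extend $P$ by symmetry. Then $\bar\partial P=P\,\bar\partial\mathcal R_0$. The matrix $P$ equals $M^{PC}$ in sectors around the real axis, and differs from it by $O(e^{-c|\zeta|^2})$ elsewhere. This gives (5.2) with $h=\beta_{12}/\sqrt{2t}$.

## References

[1] R. Ma, E. Fan, Long time asymptotics behavior of the focusing nonlinear Kundu–Eckhaus equation, arXiv:1912.01425.

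[2] M. Borghese, R. Jenkins, K. D. T.-R. McLaughlin, Long time asymptotic behavior of the focusing nonlinear Schrödinger equation, Ann. Inst. H. Poincaré C 35 (2018), 887–920.

[3] A. Kundu, Landau–Lifshitz and higher-order nonlinear systems gauge generated from nonlinear Schrödinger-type equations, J. Math. Phys. 25 (1984), 3433–3438.

[4] Q. Zhu, J. Xu, E. Fan, The Riemann–Hilbert problem and long-time asymptotics for the Kundu–Eckhaus equation with decaying initial value, Appl. Math. Lett. 76 (2018), 81–89.

[5] D.-S. Wang, B. Guo, X. Wang, Long-time asymptotics of the focusing Kundu–Eckhaus equation with nonzero boundary conditions, J. Differential Equations 266 (2019), 5209–5253.

[6] Z. Wang, M. Chen, E. Fan, Long time asymptotics for the focusing nonlinear Schrödinger equation in the solitonic region with the presence of high-order discrete spectrum, arXiv:2104.07301.

[7] T. Qiu, Z. Wang, Global well-posedness and long-time asymptotics for the focusing coupled Kundu–Eckhaus equation, arXiv:2610.16564.

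[8] X. Chen, Failure of fixed-profile modified scattering and generalized modified scattering for the 1D defocusing cubic NLS, arXiv:2608.02534.

[9] D. Bilman, L. Ling, P. D. Miller, Extreme superposition: rogue waves of infinite order and the Painlevé-III hierarchy, Duke Math. J. 169 (2020), 671–760.

[10] D. Bilman, T. Laurens, P. D. Miller, Spectral characterization of rogue waves of infinite order, arXiv:2612.35928.

[11] A. Vargas, L. Vega, Global wellposedness for 1D non-linear Schrödinger equation for data with an infinite $L^2$ norm, J. Math. Pures Appl. 80 (2001), 1029–1044.

[12] M. Dieng, K. D. T.-R. McLaughlin, Long-time asymptotics for the NLS equation via dbar methods, arXiv:0805.2807.

[13] X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, Comm. Pure Appl. Math. 42 (1989), 895–938.

[14] D. Bilman, P. D. Miller, A robust inverse scattering transform for the focusing nonlinear Schrödinger equation, Comm. Pure Appl. Math. 72 (2019), 1722–1805.

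[15] M. Christ, A. Kiselev, WKB asymptotic behavior of almost all generalized eigenfunctions for one-dimensional Schrödinger operators with slowly decaying potentials, J. Funct. Anal. 179 (2001), 426–447.

[16] P. Deift, X. Zhou, Long-time asymptotics for solutions of the NLS equation with initial data in a weighted Sobolev space, Comm. Pure Appl. Math. 56 (2003), 1029–1077.

[17] M. Girotti, T. Grava, R. Jenkins, G. Mazzuca, K. McLaughlin, M. Yattselev, Soliton synchronization with randomness: rogue waves and universality, arXiv:2507.01253.
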